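\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\LL}{\mathbb L}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\Aff}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\Kmu}{K_0({\rm Var}^{\hat\mu}_{\CC})}
\newcommand{\Cov}{{\rm Cov}}
\newcommand{\wt}{\widetilde}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Motivic infinite cyclic covers without finiteness conditions}
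\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a class in $\Kmu$ for every infinite cyclic cover of a complex variety, and for every infinite cyclic cover of a punctured neighborhood of a closed subvariety. No smoothness, normal crossing or finiteness condition is imposed. The second class extends the motivic infinite cyclic cover of Gonz\'alez Villa, Libgober and Maxim. It is a birational invariant and, for complete subvarieties, a bimeromorphic invariant of the germ. We also extend the computation of the Betti realization beyond covers of finite type, and show by examples that three natural strengthenings of these results are false.
\end{abstract}

\maketitle

\section{Introduction}

The Milnor fiber of a hypersurface singularity has the homotopy type of an infinite cyclic cover of the local complement. Gonz\'alez Villa, Libgober and Maxim \cite{GVLM} used this fact to carry the motivic Milnor fiber of Denef and Loeser \cite{DL} over to covers which need not come from a function. They consider a simple normal crossing divisor $E$ on a quasi-projective manifold $X$, and an infinite cyclic cover of a punctured neighborhood of $E$ with holonomy $\Delta$. The cover is assumed to be \emph{of finite type}: the value $m_i$ of $\Delta$ on the meridian of each component $E_i$ is non-zero. They define a class $S_{X,E,\Delta}\in\Kmu$ and prove that it is a birational invariant \cite[Theorem 3.7]{GVLM}. The sequel \cite{GVLM2} refines this class to a zeta function when all $m_i$ are positive.

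Being of finite type is a property of the model rather than of the cover. It is lost by blowing up a point where two components with $m_1=-m_2$ cross. Moreover, the construction does not apply to singular ambient spaces, or to covers of the complement $X\setminus E$.

In this paper we remove all of these restrictions. We first define an additive invariant $\Psi(V,\Delta)\in\Kmu$ of an arbitrary variety $V$ with an arbitrary class $\Delta\in H^1(V,\ZZ)$. We then represent a punctured neighborhood by a virtual variety $\Lambda$ which still carries the cover, and apply $\Psi$ to it. Our main result, Theorem \ref{main}, gives a birationally invariant class $S_{X,E,\Delta}$ for \emph{every} variety $X$, closed subvariety $E$ and holonomy $\Delta$, equal to that of \cite{GVLM} whenever the latter is defined. If $E$ is complete, the class is invariant even under bimeromorphic maps defined only near $E$.

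In Section \ref{s4} we compare these classes with the cohomology of the cover, assuming that this cohomology is finite dimensional. They agree for every cover of a normal variety. They also agree for smooth punctured neighborhoods under a condition on the weights of $\Delta$, which holds for instance if the cover extends to a smooth $X\setminus E$. As a consequence we obtain a formula of A'Campo type \cite{AC} for the deck transformation of a cover of a smooth variety. The eigenvalues of this transformation were known to be roots of unity \cite{BLW}.

One would like to go further: to have $S_{X,E,\Delta}$ depend only on the complex manifold underlying the punctured neighborhood, to drop the weight condition, and to realize $S_{X,E,\Delta}$ by a mixed Hodge structure on the cohomology of the cover. Section \ref{s5} disproves all three statements. The first and third already fail for covers of finite type.

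Our method of building additive invariants by weak factorization is Bittner's \cite{Bi1}, and for the trivial cover $\Lambda$ is, up to sign, the class of the link which appears in her formalism. When $\Delta$ comes from a function $V\to\Gm$, the formula for $\Psi$ is the known formula for the motivic nearby fiber \cite{Bi2,GLM,Ra}; that $\LL$ need not be inverted in that case is shown in \cite{NP}. The torus bundles used below occur in \cite{GLM}. Their logarithmic description and their behavior under blow-ups are due to Campesato, Fichou and Parusi\'nski \cite{CFP}, in the setting of a regular function. What we add is the treatment of arbitrary topological classes $\Delta$, which in general come from no function.

\section{Infinite cyclic covers of arbitrary type}\label{s2}

A variety is a reduced separated scheme of finite type over $\CC$, and topological notions refer to the classical topology. An \emph{infinite cyclic cover} of a space $V$ is a principal $\ZZ$-bundle $\wt V\to V$, possibly disconnected. It is determined by its \emph{holonomy} $\Delta\in H^1(V,\ZZ)$. We write $t$ for the generating deck transformation, $\theta$ for the positive generator of $H^1(\Gm,\ZZ)$, and use the same letter for a holonomy and its pull-backs.

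\begin{dfn}
Let $E$ be a closed subvariety of a variety $X$. A \emph{holonomy on the punctured neighborhood} $T^*_{X,E}$ is a class in $H^1(W\setminus E,\ZZ)$, where $W$ is an open neighborhood of $E$. Two classes are identified if they agree on a smaller neighborhood.
\end{dfn}

An \emph{snc pair} $(Y,D)$ is a smooth variety with a simple normal crossing divisor $D=\bigcup_{j\in J}D_j$. For $I\subseteq J$ put $D_I^\circ=\bigcap_{i\in I}D_i\setminus\bigcup_{j\notin I}D_j$. Let $\mathcal M_y$ be the group of meromorphic germs at $y\in Y$ which are holomorphic and invertible off $D$. Set
\[
N_I=\{(y,\phi): y\in D_I^\circ,\ \phi\in{\rm Hom}(\mathcal M_y,\CC^*),\ \phi(u)=u(y)\text{ for all units }u\}.
\]
This is the algebraic $\Gm^I$-torsor over $D_I^\circ$ of tuples of non-zero normal vectors to the $D_i$, $i\in I$. Local equations $z_i$ of the $D_i$ trivialize it by $\phi\mapsto(\phi(z_i))$. Using instead homomorphisms $\mathcal M_y\to S^1$ extending $u\mapsto u(y)/|u(y)|$, one obtains the real oriented blow-up $\pi:Y^{\log}\to Y$, a manifold with corners with interior $Y\setminus D$; see \cite{KN} and \cite[\S2]{CFP}. The rule $\phi\mapsto\phi/|\phi|$ defines a continuous map $N_I\to Y^{\log}$.

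For $W\subseteq Y$ open, the inclusion $W\setminus D\subseteq\pi^{-1}(W)$ is a homotopy equivalence. Hence a holonomy on $W\setminus D$ induces one on $N_I$ whenever $D_I^\circ\subseteq W$. Its value on the $i$-th coordinate loop of a fiber is its value $m_i$ on the meridian of $D_i$. A morphism $p:Y'\to Y$ of snc pairs with $p^{-1}(D)\subseteq D'$ acts on all these spaces by $(y',\phi')\mapsto(p(y'),\phi'\circ p^*)$. The induced holonomies are therefore compatible with pull-back by $p$.

More generally, let $N\to B$ be a torsor under a torus $\TT$, with a holonomy which induces the same homomorphism $\mathbf m:\pi_1(\TT)\to\ZZ$ on all fibers. We call $\mathbf m$ the \emph{degree}. If $\mathbf m=0$, then $\Delta$ descends uniquely to $B$. If $\mathbf m$ has image $m\ZZ\ne0$, then $\Delta$ modulo $m$ descends uniquely to $B$ and defines a $\ZZ/m$-cover $\wt B\to B$. The points of $\wt B$ are the connected components of the fibers of $\wt N\to B$. By the Riemann existence theorem $\wt B$ is a variety. We let $\hat\mu=\varprojlim\mu_n$ act on it so that $(e^{2\pi i/n})_n$ acts as $t$.

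Apply this to $N_I$, and put $m_I=\gcd(m_i:i\in I)$. If $m_I\ne0$ we get the cover $\wt{D_I^\circ}$ of \cite[Definition 3.3]{GVLM}. If $m_I=0$ we get a class $\Delta_I\in H^1(D_I^\circ,\ZZ)$.

\section{Motivic infinite cyclic covers}\label{s3}

Let $\Kmu$ be the Grothendieck ring of varieties with good $\hat\mu$-action \cite{DL}, and let $\LL=[\Aff^1]$. Besides the scissor and product relations, it has a third relation, which identifies different linear liftings of an action. After stratifying, this gives
\begin{equation}\label{line}
[L]=\LL\cdot[Y]\qquad\text{for an equivariant line bundle }L\to Y.
\end{equation}

For a variety $B$, let $K_0(\Cov_B)$ be the group generated by isomorphism classes $[V\to B,\Delta]$ of $B$-varieties with a holonomy, modulo the scissor relation. It is a module over $K_0({\rm Var}_\CC)$. Composition with a morphism $p:B\to B'$ gives a map $p_!$, and restriction to a constructible set $C\subseteq B$ gives a map $x\mapsto x|_C\in K_0(\Cov_\CC)$.

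If $N\to B$ is a $\TT$-torsor with a holonomy of non-zero degree, put
\[
\langle N,\TT\rangle=[\wt B](\LL-1)^{\dim\TT-1}\in\Kmu.
\]
This is additive with respect to partitions of $B$.

\begin{lemma}\label{torus}
Let $N\to B$ be as above.
\begin{enumerate}
\item If $\TT'\subseteq\TT$ is a subtorus on which the degree is non-zero, then $\langle N,\TT'\rangle=\langle N,\TT\rangle$.
\item If $\TT$ acts linearly on $\Aff^c$, then $\langle N\times\Aff^c,\TT\rangle=\LL^c\langle N,\TT\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $B'=N/\TT'$. The universal cover $\mathfrak t$ of $\TT$ acts on $\wt N$, commuting with $t$, and every point has stabilizer $\ker\mathbf m\subset\pi_1(\TT)\subset\mathfrak t$. We have $\wt B=\wt N/\mathfrak t$ and $\wt{B'}=\wt N/\mathfrak t'$. So $\wt{B'}\to\wt B$ is a principal bundle under $\TT''=\mathfrak t/(\mathfrak t'+\ker\mathbf m)$.

Since $\mathbf m$ is non-zero on $\TT'$, the group $\pi_1(\TT')+\ker\mathbf m$ has finite index in $\pi_1(\TT)$. Thus $\TT''$ is a torus isogenous to $\TT/\TT'$. Its action is algebraic, since it lifts an algebraic action on $B'$ to a finite \'etale cover, and it commutes with $\hat\mu$. Hence $\wt{B'}$ is a fiber product of complements of zero sections in equivariant line bundles over $\wt B$. By \eqref{line}, $[\wt{B'}]=[\wt B](\LL-1)^{\dim\TT-\dim\TT'}$.

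(2) The quotient $(N\times\Aff^c)/\TT$ is a sum of $c$ line bundles over $B$, and its finite cover is pulled back from $\wt B$. Apply \eqref{line}.
\end{proof}

We now make two parallel constructions. In each, a \emph{model} of a smooth variety $V$ is an snc pair $(Y,D)$ with $Y\setminus D=V$, satisfying a properness condition and having a set $J_+\subseteq J$ of \emph{marked} components. Models exist by the theorems of Nagata and Hironaka.

\begin{dfn}\label{models}
(A) Let $V$ be a smooth variety with holonomy $\Delta$. In a model we require $Y$ to be complete, and we put $J_+=\{j:m_j>0\}$. Define
\begin{equation}\label{Psi}
\Psi(V,\Delta)=\sum_{\emptyset\ne I\subseteq J_+}(-1)^{|I|-1}[\wt{D_I^\circ}](\LL-1)^{|I|-1}\in\Kmu.
\end{equation}

(B) Fix a holonomy $\Delta$ on $T^*_{X,E}$, and let $V\subseteq X\setminus E$ be smooth and locally closed. In a model we require the inclusion of $V$ to extend to a proper morphism $g:Y\to X$ such that $g^{-1}(E)$ is a union of components of $D$. These components are the marked ones. Define
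\begin{equation}\label{Lambda}
\Lambda(V)=\sum_{\emptyset\ne I\subseteq J_+}(-1)^{|I|-1}[N_I\to E,\Delta]\in K_0(\Cov_E).
\end{equation}
\end{dfn}

\begin{theorem}\label{additive}
The classes \eqref{Psi} and \eqref{Lambda} do not depend on the model. The first extends uniquely to a homomorphism
\[
\Psi:K_0(\Cov_\CC)\longrightarrow\Kmu.
\]
The second extends uniquely to an additive function on all locally closed subvarieties of $X\setminus E$.
\end{theorem}

\begin{dfn}
Put $\Lambda_{X,E,\Delta}=\Lambda(X\setminus E)$. For a constructible set $C\subseteq E$, the \emph{motivic infinite cyclic cover} of $T^*_{X,E}$ along $C$ is
\[
S^C_{X,E,\Delta}=\Psi\big(\Lambda_{X,E,\Delta}|_C\big)\in\Kmu.
\]
We omit $C$ when $C=E$.
\end{dfn}

The following is our main result.

\begin{theorem}\label{main}
Let $X$ be any variety, $E\subseteq X$ any closed subvariety, and $\Delta$ any holonomy on $T^*_{X,E}$.
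\begin{enumerate}
\item If $(X,E)$ is an snc pair, then, with $I$ running over non-empty sets,
\begin{equation}\label{formula}
\begin{aligned}
S^C_{X,E,\Delta}={}&\sum_{m_I\ne0}(-1)^{|I|-1}[\wt{E_I^\circ}|_C](\LL-1)^{|I|-1}\\
&+\sum_{m_I=0}(-1)^{|I|-1}\,\Psi(E_I^\circ\cap C,\Delta_I)\,(\LL-1)^{|I|}.
\end{aligned}
\end{equation}
\item Let $p:X'\to X$ be proper and an isomorphism over $X\setminus E$, and put $E'=p^{-1}(E)$. Then
\[
p_!\Lambda_{X',E',\Delta}=\Lambda_{X,E,\Delta}\qquad\text{and}\qquad S^{p^{-1}(C)}_{X',E',\Delta}=S^C_{X,E,\Delta}.
\]
\item Let $(X_i,E_i,\Delta_i)$, $i=1,2$, be two such triples with $E_i$ complete, and let $W_i$ be open neighborhoods of $E_i$. Let $\Phi:W_1\setminus E_1\to W_2\setminus E_2$ be a biholomorphism with $\Phi^*\Delta_2=\Delta_1$. Assume that the closure of its graph in $W_1\times W_2$ is analytic and proper over both factors. Then $S_{X_1,E_1,\Delta_1}=S_{X_2,E_2,\Delta_2}$.
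\end{enumerate}
\end{theorem}

For a cover of finite type the second sum in \eqref{formula} is empty, and $C=\bigcup_{i\in A}E_i$ gives the class $S^A_{X,E,\Delta}$ of \cite{GVLM}. The equivalences considered there are chains of blow-ups and blow-downs with centers in the divisor. Part (2) applies to each step of such a chain, whether or not the intermediate models are of finite type.

\subsection{Invariance under blow-ups}

We first illustrate the role of the second sum in \eqref{formula}.

\begin{example}
Let two curves $E_1,E_2$ on a surface cross at $x$, with $m_1=m>0$ and $m_2=-m$. The point $x$ contributes $-[\mu_m](\LL-1)$. After blowing up $x$, the two new crossing points contribute $-2[\mu_m](\LL-1)$. The exceptional curve has $m_*=0$, and its open stratum is $\Gm$ with holonomy $\pm m\theta$. By \eqref{Psi} this stratum contributes $\Psi(\Gm,m\theta)(\LL-1)=[\mu_m](\LL-1)$, which restores the equality.
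\end{example}

\begin{prop}\label{blowup}
Let $(Y,D)$ be a model of type (A) or (B). Let $Z\subset D$ be a smooth irreducible closed subvariety of codimension at least two in $Y$, having normal crossings with $D$. Then blowing up $Z$ does not change \eqref{Psi}, respectively \eqref{Lambda}.
\end{prop}

\begin{proof}
Let $p:Y'\to Y$ be the blow-up, and index the exceptional divisor by $*$. Put $I=\{j:Z\subset D_j\}\ne\emptyset$ and $c={\rm codim}\,Z-|I|$. Strict transforms keep their markings. Moreover,
\begin{equation}\label{marks}
I\subseteq J_+\ \Longrightarrow\ *\text{ is marked}\ \Longrightarrow\ I\cap J_+\ne\emptyset.
\end{equation}
In case (A) this follows from $m_*=\sum_{i\in I}m_i$. In case (B), $*$ is marked exactly when $Z\subseteq g^{-1}(E)$.

For a torsor $N$, write $\nu(N)$ for its class $\langle N,\TT\rangle$ in case (A), and for $[N\to E,\Delta]$ in case (B). Both sums have the form $\sum(-1)^{|I'|-1}\nu(N_{I'})$, over non-empty sets $I'$ of marked indices. Nothing changes over $Y\setminus Z$. So it suffices to compare the contributions over each piece of a suitable partition of $Z$.

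We take pieces $B\subseteq Z\cap D^\circ_{I\cup K}$, with $K\subseteq J\setminus I$, near which there are regular functions $z_j$ ($j\in I\cup K$) and $w_1,\dots,w_c$ with independent differentials, such that
\[
D_j=\{z_j=0\},\qquad Z=\{z_i=0\ (i\in I),\ w_1=\dots=w_c=0\}.
\]
If $*$ is unmarked or $K\not\subseteq J_+$, both contributions vanish by \eqref{marks}. Assume therefore that $*$ is marked and $K\subseteq J_+$.

Put $N=N_{I\cup K}|_B$, a torsor under $\TT=\Gm^{I\cup K}$. By \eqref{marks}, $\nu(N)$ is defined. The strata of $Y'$ over $B$ are indexed by $Q\cup K\cup\{*\}$ with $Q\subseteq I$. Let $N'_Q$ be the part over $B$ of the corresponding torsor, and $\TT'_Q$ its structure group.

Take $(y',\phi')\in N'_Q$, and let $e$ be a local equation of the exceptional divisor at $y'$. The numbers
\[
a_i=\phi'(e)\,(z_i/e)(y')\quad(i\in I),\qquad b_l=\phi'(e)\,(w_l/e)(y')\quad(1\le l\le c)
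\]
do not depend on $e$. They form a non-zero normal vector $(a,b)$ to $Z$ representing $y'$. We have $a_i=0$ for $i\in Q$, and $a_i=\phi'(z_i)\ne0$ for $i\in I\setminus Q$. The remaining coordinates $\phi'(z_j)$, $j\in Q\cup K$, are arbitrary in $\CC^*$. Hence $(y',\phi')\mapsto\big((p(y'),\phi'\circ p^*),b\big)$ is an isomorphism
\begin{equation}\label{iso}
N'_Q\cong
\begin{cases}
N\times\Aff^c,&Q\ne I,\\
N\times(\Aff^c\setminus0),&Q=I.
\end{cases}
\end{equation}
By Section \ref{s2}, the holonomy on $N'_Q$ is pulled back from $N$. We claim that, for $Q\subseteq I\cap J_+$,
\begin{equation}\label{nu}
\nu(N'_Q)=
\begin{cases}
\LL^c\,\nu(N),&Q\ne I,\\
(\LL^c-1)\,\nu(N),&Q=I.
\end{cases}
\end{equation}

In case (B) this is immediate from \eqref{iso}. In case (A), an element $(s_j)\in\TT'_Q$ multiplies $b$ by $s_*$. It multiplies $\phi'(z_j)$ by $s_js_*$, $s_*$ or $s_j$, according as $j$ lies in $Q$, $I\setminus Q$ or $K$. If $Q\ne I$, this embeds $\TT'_Q$ in $\TT$, and the degree is non-zero on $\TT'_Q$ because $m_*>0$. So \eqref{nu} follows from Lemma \ref{torus}. If $Q=I$, then $\TT'_Q\cong\TT\times\Gm$ acts factor by factor. The finite cover of the base is then $\wt B\times\PP^{c-1}$, and \eqref{nu} follows from $[\PP^{c-1}](\LL-1)=\LL^c-1$.

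The contribution of $Y'$ over $B$ is
\[
\sum_{Q\subseteq I\cap J_+}(-1)^{|Q|+|K|}\nu(N'_Q).
\]
Since $I\cap J_+\ne\emptyset$, the terms with $\LL^c$ cancel. What remains is $(-1)^{|I|+|K|-1}\nu(N)$ if $I\subseteq J_+$, and $0$ otherwise. This is the contribution of $Y$ over $B$.
\end{proof}

\subsection{Additivity and birational invariance}

\begin{proof}[Proof of Theorem \ref{additive}]
We may take $V$ connected. We use weak factorization in the following form \cite[Theorem 0.3.1]{AKMW}. Two complete snc pairs with the same complement $V$ are joined by a chain of blow-ups and blow-downs of complete snc pairs, with smooth centers which lie in the boundary and have normal crossings with it. Moreover, every member of the chain has a morphism to one of the two given pairs which is the identity on $V$.

In case (A), independence of the model now follows from Proposition \ref{blowup}. In case (B), choose a compactification $\bar X$ of $X$, and extend the two models to complete snc pairs over $\bar X$ without changing them over $X$. Each member of the resulting chain maps to $\bar X$, and its part over $X$ is a model. So Proposition \ref{blowup} applies again.

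Let $F$ denote $\Psi$ or $\Lambda$, and let $Z_0\subsetneq V$ be smooth, closed and connected. Choose a model $(Y,D)$ of $V$ in which the closure $Z$ of $Z_0$ is smooth and has normal crossings with $D$. Then $Z$ is transversal to all strata of $D$, and $(Z,Z\cap D)$ is a model of $Z_0$. Its markings, torsors and holonomies are the restrictions of those of $Y$.

The blow-up of $Y$ along $Z$, with the exceptional divisor added to the boundary, is a model of $V\setminus Z_0$. The exceptional divisor is unmarked: in case (A) it has $m_*=0$, and in case (B) it does not lie over $E$. Hence the strata which enter the sum for this model are the $D_I^\circ\setminus Z$, $I\subseteq J_+$, with the restricted torsors. Therefore
\[
F(V)=F(Z_0)+F(V\setminus Z_0).
\]

For an arbitrary variety, define $F$ by summing over a partition into smooth locally closed pieces. Any two partitions have a common refinement in which the pieces of each smooth part can be removed one at a time, each being smooth and closed in what remains. So the sum is independent of the partition, and it is additive.
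\end{proof}

\begin{lemma}\label{values}
\begin{enumerate}
\item $\Psi$ is $K_0({\rm Var}_\CC)$-linear.
\item If $N\to B$ is a $\TT$-torsor with holonomy of non-zero degree, then $\Psi(N,\Delta)=\langle N,\TT\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $V,V'$ be smooth, and give $V\times V'$ a holonomy pulled back from $V$. In a product of models, the components coming from the boundary of $V'$ are unmarked. So \eqref{Psi} gives $\Psi(V\times V',\Delta)=[V']\Psi(V,\Delta)$.

(2) By Lemma \ref{torus}(1) we may assume that $\TT=\Gm$, with degree $m>0$. By additivity we may assume that $B$ is smooth and $N=B\times\Gm$, so that $\Delta=\Delta_B+m\theta$. Take a model $\bar B$ of $(B,\Delta_B)$, with marked set $J_+$ and torsors $N_I$, and use the model $\bar B\times\PP^1$ of $N$. Its marked components are indexed by $J_+\cup\{0\}$, where $0$ stands for $\bar B\times\{0\}$.

For $\emptyset\ne I\subseteq J_+$, the torsors indexed by $I$ and by $I\cup\{0\}$ both have total space $N_I\times\Gm$, with the same holonomy. Their structure groups are $\Gm^I$ and $\Gm^I\times\Gm$. By Lemma \ref{torus}(1) their terms in \eqref{Psi} cancel. Only the term of $\{0\}$ remains, and it is $\langle N,\Gm\rangle$.
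\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1) and (2)]
In (1), the pair $(X,E)$ is a model of $X\setminus E$ with all components marked. If $m_I\ne0$, apply Lemma \ref{values}(2) to $N_I|_C$. If $m_I=0$, then
\[
[N_I|_C,\Delta]=(\LL-1)^{|I|}[E_I^\circ\cap C,\Delta_I],
\]
since $N_I$ is Zariski locally trivial, and Lemma \ref{values}(1) applies.

In (2), partition $X'\setminus E'=X\setminus E$ into smooth pieces. As $p$ is proper, a model of a piece over $X'$ is also a model over $X$, with the same marked components.
\end{proof}

\subsection{Bimeromorphic invariance}

\begin{proof}[Proof of Theorem \ref{main}(3)]
We show that the two classes $\Lambda_{X_i,E_i,\Delta_i}$ have the same image in $K_0(\Cov_\CC)$. We shrink the $W_i$ when necessary. By (2), we may discard the irreducible components of $X_i$ contained in $E_i$.

A coherent analytic ideal with zero set in $E_i$ contains a power of the ideal of $E_i$. Since $E_i$ is complete, GAGA on an infinitesimal neighborhood of $E_i$ shows that this ideal is algebraic. Consequently, a finite composition of blow-ups of $W_i$ with centers over $E_i$ is the restriction of a morphism to $X_i$ as in (2). It is also the blow-up of a single ideal with zero set in $E_i$. Call such a map \emph{admissible}. By Hironaka's Chow lemma \cite[Corollary 2]{Hi}, every proper modification of $W_i$ which is an isomorphism off $E_i$ is dominated by an admissible one.

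Choose an admissible $Y'\to W_1$ dominating the closure of the graph of $\Phi$. Then choose an admissible $Y''\to W_2$ dominating $Y'\to W_2$, say the blow-up of $\mathcal J$. The map $Y''\to Y'$ is the blow-up of $\mathcal J\mathcal O_{Y'}$, whose zero set lies over $E_1$. So $Y''\to W_1$ is admissible as well. By (2), we are reduced to the case where $\Phi$ extends to a biholomorphism $(W_1,E_1)\to(W_2,E_2)$.

In that case we use induction on $\dim X_1$. The singular loci $\Sigma_i$ of $X_i$ correspond under $\Phi$, so the classes $\Lambda(\Sigma_i\setminus E_i)$ have the same image by induction. It remains to treat $V_i=X_i\setminus(E_i\cup\Sigma_i)$. Canonical desingularization of $X_i$, followed by canonical principalization of the product of the ideals of $E_i$ and $\Sigma_i$, gives a model $g_i:Y_i\to X_i$ of $V_i$. These procedures commute with analytification and with local analytic isomorphisms \cite{BM,Te}. Thus $\Phi$ lifts to an isomorphism of the two snc pairs near the complete divisors $g_i^{-1}(E_i)$.

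This isomorphism identifies the marked components, their intersections with all other components, and their normal bundles. By GAGA these identifications are algebraic. They preserve the holonomies, so the sums \eqref{Lambda} agree.
\end{proof}

\begin{remark}
The arguments concerning $\Lambda$ use no property of the group $\ZZ$. They give a birational and bimeromorphic invariant of a principal $\Gamma$-bundle on $T^*_{X,E}$ for any discrete group $\Gamma$, with values in the Grothendieck group of varieties carrying such bundles.
\end{remark}

\begin{remark}
It is stated in \cite[Section 3 and Remark 5.2]{GVLM} that the third relation in $\Kmu$ is not needed. In fact it cannot be omitted. Take $X=\Aff^2$, $E=\{xy=0\}$ and $\Delta=(xy)^*\theta$. Formula \eqref{formula} gives $\LL-1$ with trivial action. After blowing up the origin it gives $\Gm$ with a free action of $\mu_2$. Without the third relation, the class of the fixed locus is a well-defined invariant, and it distinguishes the two.
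\end{remark}

\section{Betti realization}\label{s4}

Let $R=\CC[t^{\pm1}]$. Call a graded $R$-module $H^*$ \emph{finite} if its total dimension over $\CC$ is finite. In that case put $[H^*]=\sum(-1)^k[H^k]$ in the Grothendieck group of finite dimensional $R$-modules. The Betti realization $\chi_b$ sends $[Y]\in\Kmu$ to $[H_c^*(Y,\CC)]$. In particular it kills all multiples of $\LL-1$. A holonomy on $V$ defines a rank one local system $\cL$ of $R$-modules, with $H_c^*(V,\cL)=H_c^*(\wt V,\CC)$.

When $X\setminus E$ is smooth, pass to a log resolution, and let $M=\pi^{-1}(E)$ be the boundary of $X^{\log}$. We take $T^*=T^*_{X,E}$ to be an open collar $M\times(0,1)$. If $i$ and $j$ denote the inclusions of $E$ and $X\setminus E$, then
\[
H^k_c(\wt T^*)=H^{k-1}_c(M,\cL)=H^{k-1}_c(E,i^*Rj_*\cL),\qquad H^1(T^*,\QQ)=H^1(E,i^*Rj_*\QQ).
\]
These groups do not depend on the resolution, and the last one has a natural mixed Hodge structure \cite{Sa}.

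\begin{dfn}
A holonomy on a variety $V$, or on $T^*$, is \emph{of Albanese type} if it lies in a rational mixed Hodge substructure $H$ of $H^1$ with $W_0H=0$.
\end{dfn}

Every holonomy on a normal variety is of Albanese type, because $H^1(V)$ injects into $H^1(V_{\rm reg})$. So is every holonomy on $T^*$ which extends to the smooth variety $X\setminus E$.

\begin{theorem}\label{betti}
\begin{enumerate}
\item Let $\Delta$ be a holonomy of Albanese type on a variety $V$. If $H_c^*(\wt V)$ is finite, then $\chi_b(\Psi(V,\Delta))=[H_c^*(\wt V)]$.
\item Let $X\setminus E$ be smooth, and let $\Delta$ be a holonomy on $T^*$ which is of Albanese type, or of finite type on some log resolution. If $H_c^*(\wt T^*)$ is finite, then $\chi_b(S_{X,E,\Delta})=[H_c^*(\wt T^*)]$.
\end{enumerate}
\end{theorem}

The finite type case of (2) is \cite[Proposition 4.2]{GVLM}. We do not treat singular punctured neighborhoods in this section.

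We shall use two elementary facts. First, suppose a space is a finite union of open cells $\sigma$, and $\mathcal G$ is a bounded complex whose cohomology is constant with finite stalk $\mathcal G_\sigma$ on each cell. Then its compactly supported cohomology is finite, of class
\begin{equation}\label{cells}
\sum_\sigma(-1)^{\dim\sigma}[\mathcal G_\sigma].
\end{equation}
Second, let $U$ be a real torus with non-zero holonomy, and $L$ a rank one $\CC$-local system on $U$. Write $U=S^1\times U'$ with $\Delta$ pulled back from $S^1$. The K\"unneth formula shows that $H^*(U,L\otimes\cL)$ is finite, and that
\begin{equation}\label{realtorus}
[H^*(U,L\otimes\cL)]=0\qquad\text{if }\dim U\ge2.
\end{equation}
For a circle on which $\Delta$ takes the value $m\neq0$, we have $[H^*(S^1,\cL)]=-e_m$, where $e_m=[R/(t^m-1)]$.

For an snc pair and $m_I\ne0$, put $M_I=\pi^{-1}(D_I^\circ)$. It follows that $H_c^*(M_I,\cL)$ is finite, and
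\begin{equation}\label{stratum}
-[H_c^*(M_I,\cL)]=\chi_b\big([\wt{D_I^\circ}](\LL-1)^{|I|-1}\big)=
\begin{cases}
\chi(D_i^\circ)\,e_{m_i},&I=\{i\},\\
0,&|I|\ge2.
\end{cases}
\end{equation}

Applying Theorem \ref{betti}(1) to $\Delta$ and to $-\Delta$ therefore gives the following.

\begin{cor}
Let $(Y,D)$ be a complete snc pair, and let $\wt V$ be an infinite cyclic cover of $V=Y\setminus D$ with finite dimensional cohomology. Then
\[
\begin{aligned}
\prod_k\det\big(1-st\mid H_c^k(\wt V)\big)^{(-1)^{k+1}}
&=\prod_{m_j>0}(1-s^{m_j})^{-\chi(D_j^\circ)}\\
&=\prod_{m_j<0}(1-s^{-m_j})^{-\chi(D_j^\circ)}.
\end{aligned}
\]
\end{cor}

The proof of Theorem \ref{betti} takes place on a semi-abelian variety. The next lemma is a variant of the Albanese construction.

\begin{lemma}\label{alb}
Let $\Delta$ be of Albanese type on a variety $V$. After replacing $V$ by a variety which maps to it by a proper bijection, $\Delta$ is the pull-back, by a morphism $a:V\to G$, of a holonomy on a semi-abelian variety $G$ with the following properties. The holonomy is non-zero on every non-zero connected algebraic subgroup of $G$, and the maximal torus of $G$ has dimension at most one.
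\end{lemma}

\begin{proof}
Let $H\subseteq H^1(V,\QQ)$ be the smallest mixed Hodge substructure containing $\Delta$, with lattice $H_\ZZ=H\cap H^1(V,\ZZ)$. Its Hodge types are among $(1,0)$, $(0,1)$, $(1,1)$, and its graded pieces are polarizable. By \cite[\S10.1]{De}, $G=(F^1H)^\vee/H_\ZZ^\vee$ is a semi-abelian variety with $H^1(G,\ZZ)=H_\ZZ$.

If $\Delta$ vanished on a connected subgroup $G'\ne0$, it would lie in the smaller substructure $H^1(G/G')$. Also, $H/W_1H$ is of type $(1,1)$, so by minimality it is spanned by the image of $\Delta$. This gives the two stated properties.

Choose a proper hypercover $V_\bullet\to V$ by smooth varieties, with a normal crossing compactification. By \cite[\S8]{De}, $F^1H^1(V)$ is the space of logarithmic $1$-forms $\omega$ on $V_0$ whose two pull-backs to $V_1$ agree. A $1$-chain of $V_\bullet$ consists of a $1$-chain $\gamma$ on $V_0$ and a $0$-chain on $V_1$, and $\omega$ takes the value $\int_\gamma\omega$ on it.

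Fix a base point in $V_0$ over each connected component of $V$. Integrating the forms in $F^1H$ along chains from the base points gives a well-defined map $V_0\to G$. On each component of $V_0$, it is the Albanese map followed by a homomorphism and a translation, so it is algebraic. Its two pull-backs to $V_1$ agree, so it is constant on the fibers of $V_0\to V$. The image of $V_0$ in $V\times G$ is thus a closed subvariety mapping properly and bijectively to $V$. Replace $V$ by this image, and let $a$ be the projection. Then $a^*$ is the inclusion on $F^1H$, and hence on $H_\CC=F^1H+\overline{F^1H}$.
\end{proof}

A proper bijection is a homeomorphism and a piecewise isomorphism, so this replacement changes none of our invariants.

We quote two results on a perverse sheaf $\cP$ of $\CC$-vector spaces on a semi-abelian variety $G$.
\begin{enumerate}
\item[(P1)] For $k\ne0$, the rank one local systems $L$ with $H^k(G,\cP\otimes L)\ne0$ lie in finitely many sets $\{L:L|_{G'}\cong\rho\}$, where $G'\ne0$ is a connected algebraic subgroup and $\rho$ is a local system on $G'$. This combines generic vanishing \cite[\S4]{LMW} with the linearity of jump loci \cite{BW}; see also \cite[Theorem 4.4]{LMW2}. By Verdier duality, the same holds for $H^k_c$.
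\item[(P2)] If $\cP$ is simple and $\chi(G,\cP)=0$, then $\cP\cong L\otimes q^*\cP'[\dim G']$. Here $L$ is a rank one local system, $G'\ne0$ is a connected algebraic subgroup, $q:G\to G/G'$ is the quotient, and $\cP'$ is perverse \cite[\S5]{LMW}.
\end{enumerate}

\begin{lemma}\label{devissage}
Let $G$ be as in Lemma \ref{alb}, and let $\cF\in D^b_c(G,\CC)$ be such that $H_c^*(G,\cF\otimes\cL)$ is finite. Then every simple constituent $\cP$ of the perverse cohomology of $\cF$ has $\chi(G,\cP)=0$, and $H_c^*(G,\cP\otimes\cL)$ is finite.
\end{lemma}

\begin{proof}
Since $\Delta|_{G'}\ne0$, each set in (P1) contains $\cL/(t-\lambda)\cL$ for only finitely many $\lambda\in\CC^*$. So for any perverse $\cP$, the finitely generated $R$-module $H_c^k(G,\cP\otimes\cL)$ is torsion for $k\ne0$. It has rank $\chi(G,\cP)$ for $k=0$, and in particular $\chi(G,\cP)\ge0$.

By the perverse spectral sequence, the rank of $H_c^k(G,\cF\otimes\cL)$ is $\chi(G,{}^p\mathcal H^k\cF)$. This is the sum of the non-negative numbers $\chi(G,\cP)$ over the constituents of ${}^p\mathcal H^k\cF$. All of them must therefore vanish.
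\end{proof}

\begin{proof}[Proof of Theorem \ref{betti}(2)]
We may assume that $(X,E)$ is an snc pair. Put
\[
E^0=E\setminus\bigcup_{m_i\ne0}E_i,\qquad M^0=\pi^{-1}(E^0).
\]
The complement of $M^0$ in $M$ is the union of the $M_I$ with $m_I\ne0$. By \eqref{formula} and \eqref{stratum}, $H_c^*(M^0,\cL)$ is finite and
\begin{equation}\label{defect}
\chi_b(S_{X,E,\Delta})-[H_c^*(\wt T^*)]=[H_c^*(M^0,\cL)].
\end{equation}
In the finite type case, $M^0$ is empty.

Suppose that $\Delta$ is of Albanese type. It vanishes on the fibers of $M^0\to E^0$, which are connected, so it descends uniquely to $E^0$. The maps $H^1(M)\to H^1(M^0)\hookleftarrow H^1(E^0)$ are morphisms of mixed Hodge structures. By strictness, the descended class is of Albanese type. Take $a:E^0\to G$ from Lemma \ref{alb}, and put $\mathcal K=R\pi_*\CC_{M^0}$ and $\cF=Ra_!\mathcal K$. The projection formula gives
\[
H_c^*(M^0,\cL)=H_c^*(G,\cF\otimes\cL).
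\]

On a stratum $E_I^\circ\subseteq E^0$, the sheaf $\mathcal H^k\mathcal K$ is constant of rank $\binom{|I|}{k}$. The alternating sum of these ranks is zero. Hence $\mathcal K$, and with it $\cF$, has class zero in the Grothendieck group of constructible complexes. On $G$ this group is free on the simple perverse sheaves, so every simple $\cP$ has signed multiplicity $n_\cP=0$ in $\cF$. By Lemma \ref{devissage}, we may compute the right side of \eqref{defect} constituent by constituent. It equals $\sum n_\cP[H_c^*(G,\cP\otimes\cL)]=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{betti}(1)]
Take $a:V\to G$ from Lemma \ref{alb}. If $G$ is an abelian variety, put $h=0$. Otherwise $G$ is an extension of an abelian variety by $\Gm$, with coordinate $z$ chosen so that $\Delta|_{\Gm}$ is a positive multiple of $\theta$. In that case let $h:G\to\RR$ be the continuous homomorphism extending $\log|z|$. Put $G_r=h^{-1}(r)$, which is compact, and $V_r=a^{-1}(G_r)$.

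\emph{Step 1. For $r\ll0$, the module $H_c^*(V_r,\cL)$ is finite and}
\begin{equation}\label{end}
[H_c^*(V_r,\cL)]=-\chi_b(\Psi(V,\Delta)).
\end{equation}
By additivity we may assume that $V$ is smooth. If $G$ is an abelian variety, then $V_r$ is empty and all $m_j$ vanish, so both sides are zero.

Otherwise, let $\bar G=G\cup A_0\cup A_\infty$ be the associated $\PP^1$-bundle, with its sections at $0$ and $\infty$. Choose a model $(Y,D)$ on which $a$ extends to $\bar a:Y\to\bar G$. Then $m_j$ is positive, negative or zero according as the generic point of $D_j$ maps to $A_0$, to $A_\infty$ or to $G$. In particular, $D^+=\bar a^{-1}(A_0)$ is the union of the marked components, and it meets no component with $m_j<0$.

The sets $A_0\cup\{h<r\}$ form a basis of neighborhoods of $A_0$, and $e^{2h}$ is real analytic near $A_0$. By Thom's isotopy lemma, $Rh_*(Ra_!\cL)$ has locally constant cohomology on some interval $(-\infty,r_0)$. Let $u:V\to\bar a^{-1}(G)$ and $v:\bar a^{-1}(G)\to Y$ be the inclusions. For $r<r_0$, proper base change gives
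\[
H_c^*(V_r,\cL)=H^*(G_r,Ra_!\cL)=H^*(D^+,Rv_*u_!\cL).
\]

Near a point of $D^+$ which lies on a component with $m_j=0$, the sheaf $u_!\cL$ is an external product with the constant sheaf of a punctured disc extended by zero. So $Rv_*u_!\cL$ has zero stalk there. The rest of $D^+$ is the union of the $D_I^\circ$ with $\emptyset\ne I\subseteq J_+$, and there the complex is $R\pi_*\cL$. Now \eqref{stratum} gives \eqref{end}.

\emph{Step 2. If $\cP$ is simple with $\chi(G,\cP)=0$, then for $r<0$ the module $H^*(G_r,\cP\otimes\cL)$ is finite and}
\begin{equation}\label{simple}
[H_c^*(G,\cP\otimes\cL)]=-[H^*(G_r,\cP\otimes\cL)].
\end{equation}
Write $\cP$ as in (P2). If $G'$ is not compact, it contains $\Gm$. Then $G\cong G_r\times\RR_{>0}$ through the action of $\RR_{>0}\subset\Gm$, and $\cP\otimes\cL$ is pulled back from $G_r$. This gives \eqref{simple}, finiteness following from Lemma \ref{devissage}.

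If $G'$ is compact, then both $G$ and $G_r$ are unions of fibers of $q$. These fibers are real tori of dimension at least two, with non-zero holonomy. By \eqref{realtorus}, the complex
\[
Rq_*(\cP\otimes\cL)=\cP'[\dim G']\otimes Rq_*(L\otimes\cL)
\]
has finite stalks of class zero. By \eqref{cells}, both modules in \eqref{simple} are finite of class zero.

Finally, let $\cF=Ra_!\CC_V$. By Lemma \ref{devissage}, Step 2 applies to all constituents of $\cF$. Summing over them gives $[H_c^*(\wt V)]=-[H_c^*(V_r,\cL)]$, and Step 1 concludes the proof.
\end{proof}

\begin{remark}
Step 1 uses no finiteness assumption. For every cover of a normal variety, $\Psi(V,\Delta)$ is thus a motivic model of the cover of the end $\{h\circ a\ll0\}$ of $V$.
\end{remark}

\section{Limits of invariance and of realization}\label{s5}

In the following three examples, $X$ is a smooth quasi-projective variety and $E$ is a complete simple normal crossing divisor. We write $w(x)\in\ZZ[s]$ for the weight polynomial of a class $x$, so that $w(\LL)=s^2$, and $w(A)=(1-s)^2$ for an elliptic curve $A$.

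\begin{example}\emph{Bimeromorphic equivalence cannot be replaced by biholomorphic equivalence of punctured neighborhoods.}
We use Serre's example \cite[Chapter VI, Example 3.2]{Ha}. Let $A$ be an elliptic curve, and let $X_1$ be the projectivization of the non-split extension of $\mathcal O_A$ by itself. It has a section $E_1$ with trivial normal bundle, and $X_1\setminus E_1$ is biholomorphic to $(\CC^*)^2$. Let $E_2$ be the toric boundary of $X_2=\PP^1\times\PP^1$.

Punctured neighborhoods of $E_1$ and of $E_2$ are the complements of compact sets in $(\CC^*)^2$, so the two germs are biholomorphic. Their first homology is $\ZZ^3$, and the meridians of the five components are non-zero in it. Choose a surjective $\Delta$ which is non-zero on all five. Both covers are then of finite type.

The class $S_{X_1,E_1,\Delta}=[\wt{E_1}]$ is that of a non-empty disjoint union of elliptic curves, so its weight polynomial has a term of degree one. The covers of the strata of $E_2$ are disjoint unions of points or of copies of $\Gm$. So $w(S_{X_2,E_2,\Delta})$ is even, and the two classes differ.
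\end{example}

\begin{example}\emph{Finiteness of the cohomology does not suffice in Theorem \ref{betti}(2), however the class is defined.}
Take a triangle of lines in $\PP^2$, and blow up four points on each line, away from the vertices. The strict transform $E$ is a cycle of three rational curves of self-intersection $-3$. Its link $M$ is a torus bundle over the circle, with monodromy conjugate to
$\left(\begin{smallmatrix}3&-1\\1&0\end{smallmatrix}\right)^3$ \cite[\S6]{Ne}.

Let $\Delta$ be the class of this fibration. Then $\wt T^*\cong(S^1)^2\times\RR^2$ has finite dimensional cohomology. The deck transformation acts trivially on $H_c^2$ and $H_c^4$, and with eigenvalues $9\pm4\sqrt5$ on $H_c^3$. These are not roots of unity. Hence no element of $\Kmu$ has Betti realization $[H_c^*(\wt T^*)]$.
\end{example}

\begin{example}\emph{Even for a cover of finite type, the Hodge realization of $S_{X,E,\Delta}$ need not be the class of any mixed Hodge structure on $H_c^*(\wt T^*)$} (compare \cite[Remark 4.3]{GVLM}).
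Let $\ell_1,\dots,\ell_5$ be general linear forms and $F$ a general quintic. Put
\[
X'=\{\ell_1\cdots\ell_5=zF\}\subset\PP^2\times\Aff^1,\qquad E'=\{z=0\}.
\]
The surface $X'$ is smooth. The dual graph of $E'$ is the complete graph on five vertices, and the intersection matrix has corank one. So the link $M'$ of $E'$ is a closed oriented $3$-manifold with $b_1=6+1=7$. Its total Betti number is $16$.

Let $A$ be an elliptic curve and $\alpha\in H^1(A,\ZZ)$ a primitive class. Put $X=X'\times A$, $E=E'\times A$ and $\Delta=z^*\theta+\alpha$. All $m_i$ equal $1$, so
\[
S_{X,E,\Delta}=\big(5(\LL-3)-10(\LL-1)\big)[A]=-5(1+\LL)[A].
\]
Its weight polynomial is $-5(1-2s+2s^2-2s^3+s^4)$. A graded mixed Hodge structure with this weight polynomial has total dimension at least $40$.

On the other hand, write $A=S^1\times S^1$ with $\alpha$ the class of the first projection. The cover unwinds that factor, so $\wt T^*\cong M'\times S^1\times\RR^2$. Therefore $H_c^*(\wt T^*)$ has total dimension $32$.
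\end{example}

\end{document}
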